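# Sharp Determinedness Thresholds for Generic Mixture Models with Grouped Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite mixture is *determined* by groups of $n$ samples if no other mixture, with any number of components, gives the same distribution of groups. Recent work has shown that $m$ components drawn at random from a $d$-dimensional space give a determined mixture when $m$ is at most about $dn/2$. We find the exact threshold for all $d,n\ge2$. With $s=\lfloor n/2\rfloor$, almost every such mixture is determined if and only if $m\le\binom{s+d-1}{s}-d$, with one more component allowed when $(d-1)(s-1)\le n$. We then show that determinedness survives with positive probability almost up to the parameter count. For even $n\ge4$ it does so up to $\frac1d\binom{n+d-1}{n}-2d^2$ components, and it has probability zero from $\frac1d\binom{n+d-1}{n}$ on. This is a near-sharp counterpart of the Alexander–Hirschowitz theorem for nonnegative polynomials. For every fixed $n\ge4$ the two thresholds are asymptotic to $d^{s}/s!$ and $d^{n-1}/n!$.

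## 1 Introduction

A finite mixture model explains data by an unobserved choice among finitely many distributions $\mu_1,\dots,\mu_m$, made with probabilities $a_1,\dots,a_m$. Single observations reveal only the average $\sum_i a_i\mu_i$, so the components cannot be recovered without further information. One source of information is grouping, where we see $n$ samples at a time that are known to share a component. The words of a document in a topic model are the standard example.

Vandermeulen and Scott (2019) distinguished two kinds of uniqueness in this setting. A mixture is *identifiable* if it has no competitor with at most as many components, and *determined* if it has no competitor at all. The second notion is the relevant one when the number of components is unknown. Vandermeulen and Saitenmacher (2022) gave bounds for both in terms of the linear independence of the components, and applied them to components drawn at random from a $d$-dimensional space. Their bounds allow about $dn/2$ components. For random components the true identifiability threshold is much larger, and algebraic geometry has shown it to be the parameter count. That theory works over the complex numbers and does not address determinedness, which depends on positivity.

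In this paper we show that determinedness of random mixtures has two thresholds. Up to the first, almost every mixture is determined, and we compute this threshold exactly. Past the second, almost no mixture is determined. For even $n\ge4$ we locate the second within $2d^2$ of the parameter count, and for every fixed $n\ge 4$ we find its asymptotics. Between the thresholds, determined and undetermined mixtures both fill open sets.

## 2 Background

We fix notation and then summarize the known bounds.

### 2.1 Problem Setting

Let $\Omega$ be a measurable space. A *mixture* is a measure $\mathcal P=\sum_{i=1}^m a_i\delta_{\mu_i}$, where the $\mu_i$ are distinct probability measures on $\Omega$ and the $a_i$ are positive and sum to one. A group of $n$ samples has distribution
$$V_n(\mathcal P)=\sum_{i=1}^m a_i\mu_i^{\times n}.$$

**Definition 2.1.** A mixture $\mathcal P$ is *$n$-determined* if $V_n(\mathcal Q)=V_n(\mathcal P)$ implies $\mathcal Q=\mathcal P$ for every mixture $\mathcal Q$. It is *$n$-identifiable* if this holds for every $\mathcal Q$ with at most $m$ components.

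Fix a $d$-dimensional space $E$ of signed measures that is spanned by probability measures. Let $E_1\cong\mathbb R^{d-1}$ be its hyperplane of measures of mass one, and let $\mathcal C\subset E_1$ be its set of probability measures. The set $\mathcal C$ is compact and convex and has nonempty interior. For a vocabulary of $d$ words it is the probability simplex.

The components of $\mathcal P$ will lie in $\mathcal C$, while those of a competitor $\mathcal Q$ are arbitrary. "Almost every" refers to Lebesgue measure on $\mathcal C^m$. Throughout,
$$s=\lfloor n/2\rfloor,\qquad N_j=\binom{j+d-1}{j}.$$
We write $R_j$ for the polynomials of degree at most $j$ on $E_1$, which we identify with the forms of degree $j$ on $E$. Thus $\dim R_j=N_j$.

### 2.2 Previous Results

Table 1 lists the known sufficient conditions. Components are *$k$-independent* if any $k$ of them are linearly independent.

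| Components | Condition | Conclusion | Source |
|---|---|---|---|
| arbitrary | $2m\le n$ | determined | Vandermeulen and Scott (2019) |
| $k$-independent | $2m-1\le(k-1)n$ | identifiable | Vandermeulen and Saitenmacher (2022) |
| $k$-independent | $2m-2\le(k-1)(n-1)$, $n$ even | determined | Vandermeulen and Saitenmacher (2022) |
| generic in $\mathcal C$ | $m<N_n/d$, $n\ge3$, with three exceptions | identifiable | Chiantini et al. (2017) |
| generic in $\mathcal C$ | $m\le N_s-d$ | determined | Blekherman et al. (2015) |

*Table 1: Earlier results. The last two rows translate theorems on symmetric tensors and on nonnegative forms. The exceptions are $(n,d,m)=(6,3,9),(4,4,8),(3,6,9)$.*

The last two rows are far apart. For fixed $n$, their orders of magnitude are $d^{n-1}$ and $d^{\lfloor n/2\rfloor}$. Our results describe the range between them.

## 3 Related Work

The study of grouped samples begins with the binomial mixtures of Teicher (1963). Allman et al. (2009) brought the uniqueness theorem of Kruskal (1977) to latent variable models. Lovitz and Petrov (2023) generalized that theorem, and Sivan (2026) gave a polynomial-time algorithm under their condition. For generic components, Alexander and Hirschowitz (1995) settled local identifiability, and Chiantini et al. (2017) settled global identifiability below the parameter count. All of these results limit the number of components of a competitor.

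Determinedness is closely tied to the existence of nonnegative polynomials with prescribed zeros. Sums of squares handle $N_s-d$ generic zeros (Blekherman et al., 2015), which is also the range of the catalecticant method (Iarrobino and Kanev, 1999). Hilbert (1888) obtained one more zero for ternary sextics and quaternary quartics, and Reznick (2007) extended his construction. Our Theorem 4.1 uses these classical ideas, and we include it to state the threshold exactly. Nonnegative forms with many more zeros exist (Choi et al., 1980; di Dio and Kummer, 2021), but those zeros are in special position.

In the other direction, cubature formulas with few nodes give undetermined mixtures. The general constructions, such as that of Kuperberg (2006), reach $N_s$ nodes only up to a factor depending on $n$.

Theorems 4.2 and 4.3 are, to our knowledge, new. The proof of Theorem 4.2 uses a linear relation on a complete intersection, as does Blekherman (2012). Its sign pattern is modelled on the grid examples of Khovanskii (1979) for the index of a polynomial vector field. The proof of Theorem 4.3 adds zeros one at a time by moving to the boundary of a convex cone, a procedure that Hansen et al. (2015) used numerically for entanglement witnesses. Our contribution is to prove that the new zero can be kept in general position. For this we use the stationarity lemma of Blomenhofer and Casarotti (2023), which goes back to Ådlandsvik (1988) and Nenashev (2017).

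## 4 Main Results

Whether a mixture is $n$-determined depends only on its components and not on its weights (Lemma 5.1). We may therefore speak of determined tuples in $\mathcal C^m$. Define
$$m_*=\begin{cases}N_s-d&\text{if }(d-1)(s-1)>n,\\ N_s-d+1&\text{otherwise,}\end{cases}
\qquad
M=\begin{cases}N_n&\text{if $n$ is even,}\\ N_n-N_{n-2}&\text{if $n$ is odd.}\end{cases}$$

**Theorem 4.1.** *Let $d,n\ge2$ and $m\le m_*$. Then almost every tuple in $\mathcal C^m$ is $n$-determined.*

The next theorem shows that this bound cannot be improved for any $d$ or $n$.

**Theorem 4.2.** *Let $d,n\ge2$ and $m>m_*$. Then $\mathcal C^m$ contains a nonempty open set of tuples that are not $n$-determined.*

Determinedness nevertheless remains a stable phenomenon far beyond $m_*$.

**Theorem 4.3.** *Let $d\ge3$, $n\ge4$ and $1\le m\le M/d-2d^2$. Then $\mathcal C^m$ contains a nonempty open set of $n$-determined tuples.*

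A dimension count gives the corresponding converse.

**Theorem 4.4.** *Let $d,n\ge2$ and $m\ge N_n/d$. Then almost no tuple in $\mathcal C^m$ is $n$-determined.*

Together these give the following picture for random components.

**Corollary 4.5.** *Let $d\ge3$ and $n\ge4$. Draw $m$ components independently from a distribution with a positive density on $\mathcal C$, and let $p_m$ be the probability that they are $n$-determined. Then $p_m=1$ if and only if $m\le m_*$. Moreover $p_m>0$ if $m\le M/d-2d^2$, and $p_m=0$ if $m\ge N_n/d$.*

Let $m^*$ be the largest $m$ with $p_m>0$. For even $n$ we obtain
$$\lfloor N_n/d\rfloor-2d^2\le m^*<N_n/d.$$
For odd $n$ we may apply Theorem 4.3 either to $n$ or to $n-1$. It follows that $m^*\sim N_n/d$ as $d\to\infty$ with $n\ge4$ fixed, and also as $n\to\infty$ with $d$ fixed. We do not determine $m^*$ exactly, and we do not estimate $p_m$ between the two thresholds.

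### 4.1 Comparison to Previous Results

Table 2 compares our bounds with the determinedness bound of Vandermeulen and Saitenmacher (2022), taken with $k=d$.

| $d$ | $n$ | Their bound on $m$ | $m_*$ (exact) | Range for $m^*$ |
|---|---|---|---|---|
| 3 | 100 | 100 | 1,324 | 1,699 to 1,716 |
| 10 | 10 | 41 | 1,992 | 9,037 to 9,237 |
| 100 | 4 | 149 | 4,950 | 24,212 to 44,212 |
| 100 | 6 | 248 | 171,600 | 16,073,441 to 16,093,440 |

*Table 2: Numbers of components for which a mixture is determined.*

Theorem 4.2 shows that the sum-of-squares bound $N_s-d$ is within one of the truth for almost sure determinedness. Theorem 4.3 shows that it is very far from the truth for determinedness on an open set. For $m_*<m<N_n/d$, outside the three exceptions in Table 1, there is also an open set on which almost every mixture is identifiable but none is determined.

### 4.2 Applications

Consider a topic model with $d$ words and documents of length $n$. Our proofs of determinedness also exclude competitors with infinitely many topics. By compactness, in the cases covered by Theorems 4.1 and 4.3, a minimum distance estimator over *all* mixing measures is consistent, with no bound on the number of topics. In the cases covered by Theorem 4.2, no amount of data can exclude the presence of further topics. In particular, a guarantee for almost every choice of topics is impossible beyond $m_*$.

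Theorem 4.3 also has a purely algebraic form, given by Proposition 5.6. For even $n\ge4$ and $m\le N_n/d-2d^2$, there is an open set of $m$-point configurations in $\mathbb P^{d-1}(\mathbb R)$, each of which is exactly the zero set of a nonnegative form of degree $n$. A nonnegative form is singular at its zeros, and singularity at a point costs $d$ linear conditions. Thus, on a suitable open set, nonnegativity costs at most about $2d^2$ additional points. By contrast, no nonzero sum of squares vanishes at $N_s$ generic points.

## 5 Proofs

We begin with three tools. Deferred proofs are in Appendix A. A property holds for *generic* parameters if it holds outside a proper algebraic subset. We use standard facts about dimension, choice and generic smoothness for semialgebraic sets (Bochnak et al., 1998).

A *relation* is a nonzero, finitely supported function $w:\mathcal C\to\mathbb R$ such that $\sum_xw(x)f(x)=0$ for all $f\in R_n$.

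**Lemma 5.1.** *Let $n\ge2$, and let $\mathcal P$ have component set $Z\subset\mathcal C$. Then $\mathcal P$ fails to be $n$-determined if and only if some relation is nonnegative outside $Z$.*

In particular, subsets of $n$-determined sets are $n$-determined, and $n$-determined sets are $(n+1)$-determined.

**Lemma 5.2** (Generalized trisecant lemma; see Chiantini and Ciliberto, 2002). *Let $X\subset\mathbb P^r(\mathbb C)$ be an irreducible variety of dimension $e$ that lies in no hyperplane. If $m\le r-e$, then the span of $m$ generic points of $X$ meets $X$ only in those points.*

The third tool is a variant of the stationarity lemma of Blomenhofer and Casarotti (2023).

**Lemma 5.3.** *Let $G$ be the group of real points of a connected linear algebraic group, acting algebraically on a real vector space $W$. Let $T,U\subset W$ be subspaces, and suppose that every nonzero vector of $U$ generates a submodule of dimension at least $M$. If $(m+\dim U-1)\dim T<M$, then*
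$$U\cap(g_1T+\dots+g_mT)=0$$
*for generic $g_1,\dots,g_m\in G$.*

For a finite set $Z$, let $I(Z)$ be the space of polynomials in $R_s$ that vanish on $Z$.

**Proof of Theorem 4.1.** Suppose that a relation $w$ is nonnegative outside $Z$. For $q\in I(Z)$ we have $q^2\in R_n$, so $\sum_xw(x)q(x)^2=0$. Every term is nonnegative, so $w$ is supported on the common zero set $\Gamma$ of $I(Z)$. It therefore suffices to show that, for generic $Z$, the set $\Gamma$ is finite and every function on $\Gamma$ is the restriction of an element of $R_n$.

If $m\le N_s-d$, then Lemma 5.2, applied to the Veronese variety of degree $s$, gives $\Gamma=Z$. Fewer than $N_s$ generic points impose independent conditions on $R_s$, so we are done.

It remains to treat $m=N_s-d+1$ when $(d-1)(s-1)\le n$. Consider the grid $\{0,\dots,s-1\}^{d-1}$. The polynomials of degree at most $s$ that vanish on it are spanned by
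$$q_j=\prod_{k=0}^{s-1}(x_j-k),\qquad 1\le j\le d-1.$$
Hence the grid contains a set $Z$ of $N_s-d+1$ points with $I(Z)=\operatorname{span}(q_1,\dots,q_{d-1})$. The leading forms $x_j^s$ have no common zero except the origin. These are Zariski open conditions. So for generic $Z$, the space $I(Z)$ is spanned by $d-1$ polynomials whose parts of degree $s$ have no nontrivial common complex zero.

Those parts form a regular sequence, so they generate every form of degree greater than $(d-1)(s-1)$. The quotient of the polynomial ring by the ideal of $I(Z)$ is therefore spanned by polynomials of degree at most $(d-1)(s-1)\le n$. This gives both required properties of $\Gamma$. ∎

**Proof of Theorem 4.2.** By Lemma 5.1 it suffices to treat $m=m_*+1$. Put $c=d-1$ if $(d-1)(s-1)>n$, and $c=d-2$ otherwise, so that $m=N_s-c$. Consider the box
$$B=\prod_{j=1}^{d-1}\{0,1,\dots,k_j\},\qquad k_j=\begin{cases}s-1&j\le c,\\ n+1&j>c.\end{cases}$$
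In both cases $K=\sum_jk_j\ge n+1$. The *level* of $x\in B$ is $|x|=\sum_jx_j$.

*Step 1: a relation with only $m$ negative entries.* For $0\le t\le K$, put $\sigma_t=-1$ if
$$t\in\{s,s-2,s-4,\dots\}\cup\{K-s+1,K-s+3,\dots\},$$
and $\sigma_t=1$ otherwise. This sequence alternates on $[0,s+1]$, is positive on $[s+1,K-s]$, and alternates on $[K-s,K]$. It therefore has $2s+1$ sign changes.

Let $B_-=\{x\in B:\sigma_{|x|}=-1\}$. Levels $t$ and $K-t$ of the box have the same size, so $|B_-|$ is the number of points of $B$ of level at most $s$. These are all the nonnegative integer vectors of level at most $s$, except the $c$ vectors $se_j$ with $j\le c$. Hence $|B_-|=N_s-c=m$.

Put $\ell(t)=1$ if $n$ is even, and $\ell(t)=t-s-\frac32$ if $n$ is odd. In the odd case $K-s\ge s+2$, so $\sigma_{s+1}=\sigma_{s+2}=1$. In both cases the sequence $\tau_t=\sigma_t\operatorname{sgn}\ell(t)$ has exactly $n+1$ sign changes. Then $(-1)^t\tau_t$ has $K-n-1$ sign changes, so some polynomial $\rho$ of degree $K-n-1$ has sign $(-1)^t\tau_t$ at every $t=0,\dots,K$. Define
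$$w_0(x)=\rho(|x|)\prod_j(-1)^{x_j}\binom{k_j}{x_j}.$$
The product is a mixed finite difference of total order $K$, which annihilates polynomials of degree less than $K$. So $w_0$ annihilates all polynomials of degree at most $n$. Its sign at $x$ is $\tau_{|x|}$.

Now set $p_x=(1,x)/\ell(|x|)\in\mathbb R^d$. These points are distinct and lie on an affine hyperplane that avoids the origin. Identify $\mathbb R^d$ linearly with $E$ so that this hyperplane becomes $E_1$ and every $p_x$ lies in the interior of $\mathcal C$. This is possible because a finite set can be shrunk and translated within the hyperplane. By homogeneity,
$$w(p_x)=w_0(x)\,\ell(|x|)^n$$
is a relation, and its sign at $p_x$ is $\sigma_{|x|}$. It is strictly negative on $Z=\{p_x:x\in B_-\}$ and strictly positive at every other $p_x$.

*Step 2: the equations of $Z$.* For $j\le c$ put $q_j=\prod_{k=0}^{s-1}(x_j-kx_0)$. Division by the univariate polynomials defining the box shows that, in each degree up to $n$, the forms vanishing at all the $p_x$ are exactly those in the ideal $(q_1,\dots,q_c)$. If $c=d-2$, the last univariate polynomial has degree $n+2$ and plays no role. The differentials of $q_1,\dots,q_c$ on $E_1$ are independent at each $p_x$.

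If $q\in I(Z)$, then $\sum_x w(p_x)q(p_x)^2=0$ forces $q$ to vanish at every $p_x$. Hence $I(Z)=\operatorname{span}(q_1,\dots,q_c)$. This space has dimension $N_s-|Z|$, so $Z$ imposes independent conditions on $R_s$.

*Step 3: perturbation.* Let $Z'$ be any $m$-tuple close to $Z$. By Step 2, $I(Z')$ has a basis $q_1',\dots,q_c'$ close to $q_1,\dots,q_c$. For $x\in B_-$, let $p_x'$ be the corresponding point of $Z'$. For every other $x\in B$, the implicit function theorem gives a real common zero $p_x'\in\mathcal C$ of the $q_j'$ close to $p_x$.

Compare the evaluation maps $R_n\to\mathbb R^B$ at the points $p_x$ and at the points $p_x'$. By semicontinuity, the rank of the second is at least that of the first. The kernel of the second contains the degree $n$ part of $(q_1',\dots,q_c')$. By semicontinuity again, this part has dimension at least that of the degree $n$ part of $(q_1,\dots,q_c)$, which is the kernel of the first map. So the two ranks are equal.

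It follows that the spaces of linear dependencies among the evaluations are close. In particular there is a relation $w'$ on the points $p'_x$ with the same strict signs as $w$. It is nonnegative outside $Z'$, so $Z'$ is not $n$-determined. ∎

**Proof of Theorem 4.4.** Write $\operatorname{ev}_x\in R_n^*$ for evaluation at $x$, and consider
$$\Phi(a,\mathbf x)=\sum_ia_i\operatorname{ev}_{x_i}$$
on $(0,\infty)^m\times(\operatorname{int}\mathcal C)^m$. The domain has dimension $md$. The rank of the differential does not depend on $a$, and it is maximal for almost every $\mathbf x$. Fix such an $\mathbf x$ with distinct entries.

If this rank is less than $md$, the constant rank theorem gives a different nearby pair $(a',\mathbf x')$ with the same image. Otherwise the rank is $md=N_n$, and $\Phi$ is open at $(a,\mathbf x)$. Then for a new point $y\in\mathcal C$ and small $\varepsilon>0$, some nearby pair satisfies
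$$\Phi(a',\mathbf x')+\varepsilon\operatorname{ev}_y=\Phi(a,\mathbf x).$$
In both cases the difference of the two measures is a relation that is nonnegative outside $\mathbf x$. ∎

We turn to Theorem 4.3. From now on $d\ge3$, $n\ge4$ and $m\le M/d-2d^2$. We work on a compact manifold $Y$ without boundary, with a space $\mathcal A$ of functions on it.

- If $n$ is even, $Y=\mathbb P^{d-1}(\mathbb R)$ and $G=GL_d(\mathbb R)$. The space $\mathcal A$ consists of the forms of degree $n$ divided by $\|x\|^n$.
- If $n$ is odd, $Y$ is the unit sphere in $\mathbb R^{d-1}$, viewed as a projective quadric, and $G=SO(d-1,1)$. The space $\mathcal A$ consists of the restrictions of polynomials of degree at most $n$.

In both cases $\dim\mathcal A=M$ and $1\in\mathcal A$. The group $G$ is transitive on $Y$. Through its action on forms it acts irreducibly on $\mathcal A$, which for odd $n$ is the module of harmonic forms of degree $n$. Put $e=\dim Y\le d-1$.

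For $x\in Y$, let $J^r(x)\subset\mathcal A^*$ be the span of the derivatives of order at most $r$ at $x$, in local coordinates on $Y$. The group $G$ permutes these spaces. Since $n\ge4$, the derivatives of order at most three at a single point are linearly independent.

For $\mathbf x\in Y^m$, let $L(\mathbf x)$ be the space of $f\in\mathcal A$ that vanish, with their gradient, at every $x_i$. A *certificate* for $\mathbf x$ is an $f\in L(\mathbf x)$ that is positive away from the $x_i$ and has positive definite Hessian at each $x_i$.

**Lemma 5.4.** *For generic $\mathbf x\in Y^m$ the following hold.*

*(a) The sum $\sum_iJ^1(x_i)$ is direct.*

*(b) For any three indices, $J^2(x_i)+J^2(x_j)+J^2(x_k)$ meets the sum of the remaining spaces $J^1(x_l)$ only in zero. Its dimension is $3\binom{e+2}2-\kappa$, where $\kappa=3$ if $n=4$ and $\kappa=0$ otherwise.*

*(c) For each $i$ there is a tangent vector $u$ at $x_i$ such that the Hessian of $f\in L(\mathbf x)$ at $x_i$ and the number $\partial_u^3f(x_i)$ can be prescribed arbitrarily.*

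**Proof.** Apply Lemma 5.3 with $W=\mathcal A^*$ and $T=J^1(x)$, fixing the distinguished points and letting the others be generic. For $U$ take, in turn, $J^1(x_i)$, the sum in (b), and $J^2(x_i)+\mathbb R\,\partial_u^3$. Each has dimension at most $3\binom{d+1}2\le2d^2$, so $(m+\dim U-1)\dim T<M$.

For the dimension in (b), take the three points to be coordinate points of the ambient projective space. The ambient $2$-jet at the $a$-th coordinate point records the coefficients of the monomials whose degree in the $a$-th variable is at least $n-2$. These three sets of monomials are disjoint for $n\ge5$. For $n=4$, each pair shares exactly one monomial. For odd $n$, jets along the sphere are subspaces of ambient jets, so they too are independent. ∎

The next lemma is the key step. It upgrades independence at a generic new point to independence at *every* new point. Let $Y^\circ$ be the complement of the $x_i$ in $Y$. If $n=4$, remove also the lines through pairs of the $x_i$.

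**Lemma 5.5.** *For generic $\mathbf x\in Y^m$ and every $z\in Y^\circ$,*
$$J^1(z)\cap\sum_iJ^1(x_i)=0.$$

**Proof.** We may assume $m\ge1$. The set of tuples for which the claim fails is semialgebraic. Suppose that it has nonempty interior. Then, on some open set of tuples satisfying Lemma 5.4, we can choose smooth semialgebraic functions $z=z(\mathbf x)\in Y^\circ$, $\psi\in J^1(z)$ and $\phi_i\in J^1(x_i)$ with
$$0\ne\psi=\sum_i\phi_i.\tag{1}$$
In local coordinates write $\phi_i(f)=\alpha_if(x_i)+\partial_{u_i}f(x_i)$. After shrinking the open set, each $\alpha_i$ and each $u_i$ vanishes either identically or nowhere. Let $I=\{i:\phi_i\ne0\}$. For $i\in I$, put $r_i=1$ if $u_i\ne0$ and $r_i=0$ otherwise. Set
$$S=\sum_{i\in I}J^{r_i}(x_i).$$

Fix $i\in I$, and differentiate (1) with respect to $x_i$ in a direction $v$. Write $\phi\partial_v$ for the functional $f\mapsto\phi(\partial_vf)$. The derivative of each $\phi_l$ with $l\ne i$ lies in $S$. The derivative of $\phi_i$ equals $\phi_i\partial_v$ modulo $S$. The derivative of $\psi$ lies in
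$$\Lambda=J^1(z)+\{\psi\partial_{v'}:v'\in\mathbb R^e\},$$
which has dimension at most $2e+1$. Moreover $\Lambda\cap S$ contains $\psi\neq0$. Therefore
$$\text{the functionals }\phi_i\partial_v\ \ (i\in I,\ v\in\mathbb R^e)\text{ span at most $2e$ dimensions modulo }S.\tag{2}$$

For each $i\in I$, the map $v\mapsto\phi_i\partial_v$ is injective into $J^2(x_i)/J^{r_i}(x_i)$, because its leading term is $\alpha_i\partial_v$ or $\partial_{u_i}\partial_v$. If $|I|\ge3$, Lemma 5.4(b) shows that the functionals in (2) span at least $3e-\kappa$ dimensions modulo $S$. For $n\ge5$ this exceeds $2e$. For $n=4$ the hypothesis $1\le M/d-2d^2$ forces $d\ge5$, so $e\ge4$ and again $3e-3>2e$. Hence $|I|\le2$.

Thus (1) is a dependence among the $1$-jets at no more than three distinct points. For $n\ge5$ there is no such dependence. Indeed, multiply the squares of linear forms vanishing at two of the points, and not at the third, by an arbitrary form of degree $n-4$. This prescribes the $1$-jet at the third point and leaves the other two jets zero. For $n=4$ the points are linearly independent, by the definition of $Y^\circ$. Taking them to be coordinate points, their $1$-jets record disjoint sets of coefficients. In both cases we have a contradiction. ∎

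**Proposition 5.6.** *If $0\le m\le M/d-2d^2$, then $Y^m$ contains a nonempty open set of tuples that have a certificate.*

**Proof.** We first study a generic tuple $\mathbf x$ whose length is in the stated range. Let $\lambda=\dim L(\mathbf x)$, and let $\mathcal K\subset L(\mathbf x)$ be the closed convex cone of nonnegative functions. Let $\mathcal K_0\subset\mathcal K$ consist of the functions with a singular Hessian at some $x_i$. Let $\mathcal K_1\subset\mathcal K$ consist of the functions with a zero in $Y^\circ$.

Every element of $\mathcal K\setminus(\mathcal K_0\cup\mathcal K_1)$ is a certificate. For $n=4$ this uses the fact that a nonnegative quartic with three zeros on a line vanishes on that line, and so belongs to $\mathcal K_0$. By compactness of $Y$, every certificate is an interior point of $\mathcal K$.

We claim that
$$\dim\mathcal K_0\le\lambda-2.\tag{3}$$
Fix $i$. By Lemma 5.4(c), the pairs $([u],f)\in\mathbb P^{e-1}(\mathbb R)\times L(\mathbf x)$ with $\operatorname{Hess}f(x_i)u=0$ form a vector bundle of rank $\lambda-e$. Its total space is a connected analytic manifold of dimension $\lambda-1$, on which $\partial_u^3f(x_i)$ does not vanish identically. For nonnegative $f$, this third derivative must vanish, by Taylor expansion in the direction $u$. This proves (3).

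Next consider
$$\mathcal I=\{(z,f):z\in Y^\circ,\ f\in L(\mathbf x,z)\}.$$
By Lemma 5.5 this is a vector bundle of rank $\lambda-e-1$ over $Y^\circ$, so it is a manifold of dimension $\lambda-1$. A nonnegative function has zero gradient at its zeros. Hence $\mathcal K_1$ is the projection of
$$\mathcal I_+=\{(z,f)\in\mathcal I:f\ge0\},$$
and $\dim\mathcal K_1\le\lambda-1$. Together with (3), this shows:

$(*)$ *If $\mathbf x$ is generic and $\mathcal K$ has an interior point, then $\mathbf x$ has a certificate.*

Suppose that a tuple satisfies Lemma 5.4(a) and has a certificate. Then every nearby tuple has one too. Indeed, $L(\mathbf x)$ varies continuously there, and a small perturbation of the certificate remains strictly convex near the points and positive elsewhere. So it suffices to find one generic tuple of each length that has a certificate.

We use induction on the length. For the empty tuple take $f=1$. Suppose that an open set of $m$-tuples have certificates, and that $m+1\le M/d-2d^2$. Choose a generic $\mathbf x$ in this open set, such that $(\mathbf x,z)$ is also generic for almost every $z\in Y$.

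The cone $\mathcal K$ has nonempty interior and contains no line, so its boundary has dimension $\lambda-1$. This boundary lies in $\mathcal K_0\cup\mathcal K_1$. By (3), $\dim\mathcal K_1=\lambda-1$, and therefore
$$\dim\mathcal I_+=\lambda-1=\dim\mathcal I.$$
So the semialgebraic set $\mathcal I_+$ contains a nonempty open subset of $\mathcal I$. Consequently, for an open set of points $z$, the nonnegative functions have nonempty interior in $L(\mathbf x,z)$. Choose such a $z$ with $(\mathbf x,z)$ generic. By $(*)$, the tuple $(\mathbf x,z)$ has a certificate. ∎

**Proof of Theorem 4.3.** Suppose that $n$ is even. By Proposition 5.6 and Lemma 5.4(a), there is an open set of tuples in $\mathbb P^{d-1}(\mathbb R)$ that have certificates and impose independent conditions on forms of degree $n$. Fix one of them, and choose a hyperplane avoiding its points. After shrinking the resulting affine chart, we can identify $\mathbb R^d$ with $E$ so that these points lie in the interior of $\mathcal C$.

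For every nearby tuple $Z$, we then have a polynomial $f\in R_n$ that is nonnegative on $\mathcal C$ and has zero set exactly $Z$. If a relation $w$ is nonnegative outside $Z$, then $\sum_x w(x)f(x)=0$ forces $w$ to be supported on $Z$. This contradicts independence, so $Z$ is $n$-determined.

For odd $n$ the certificate must first be extended from the sphere to $\mathcal C$. This is done in Lemma A.1, and the same argument then applies. ∎

## References

B. Ådlandsvik. Varieties with an extremal number of degenerate higher secant varieties. *J. Reine Angew. Math.*, 392, 1988.

J. Alexander and A. Hirschowitz. Polynomial interpolation in several variables. *J. Algebraic Geom.*, 4, 1995.

E. S. Allman, C. Matias, and J. A. Rhodes. Identifiability of parameters in latent structure models with many observed variables. *Ann. Statist.*, 37, 2009.

G. Blekherman. Nonnegative polynomials and sums of squares. *J. Amer. Math. Soc.*, 25, 2012.

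G. Blekherman, S. Iliman, and M. Kubitzke. Dimensional differences between faces of the cones of nonnegative polynomials and sums of squares. *Int. Math. Res. Not.*, 2015.

A. Taveira Blomenhofer and A. Casarotti. Nondefectivity of invariant secant varieties. arXiv:2312.12335, 2023.

J. Bochnak, M. Coste, and M.-F. Roy. *Real Algebraic Geometry*. Springer, 1998.

L. Chiantini and C. Ciliberto. Weakly defective varieties. *Trans. Amer. Math. Soc.*, 354, 2002.

L. Chiantini, G. Ottaviani, and N. Vannieuwenhoven. On generic identifiability of symmetric tensors of subgeneric rank. *Trans. Amer. Math. Soc.*, 369, 2017.

M.-D. Choi, T.-Y. Lam, and B. Reznick. Real zeros of positive semidefinite forms I. *Math. Z.*, 171, 1980.

P. J. di Dio and M. Kummer. The multidimensional truncated moment problem: Carathéodory numbers from Hilbert functions. *Math. Ann.*, 380, 2021.

L. O. Hansen, A. Hauge, J. Myrheim, and P. Ø. Sollid. Extremal entanglement witnesses. *Int. J. Quantum Inf.*, 13, 2015.

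D. Hilbert. Über die Darstellung definiter Formen als Summe von Formenquadraten. *Math. Ann.*, 32, 1888.

A. Iarrobino and V. Kanev. *Power Sums, Gorenstein Algebras, and Determinantal Loci*. Springer, 1999.

A. G. Khovanskii. Index of a polynomial vector field. *Funct. Anal. Appl.*, 13, 1979.

J. B. Kruskal. Three-way arrays: rank and uniqueness of trilinear decompositions, with application to arithmetic complexity and statistics. *Linear Algebra Appl.*, 18, 1977.

G. Kuperberg. Numerical cubature using error-correcting codes. *SIAM J. Numer. Anal.*, 44, 2006.

B. Lovitz and F. Petrov. A generalization of Kruskal's theorem on tensor decomposition. *Forum Math. Sigma*, 11, 2023.

G. Nenashev. A note on Fröberg's conjecture for forms of equal degrees. *C. R. Math.*, 355, 2017.

B. Reznick. On Hilbert's construction of positive polynomials. arXiv:0707.2156, 2007.

S. Sivan. Polynomial-time tensor decomposition under the Kruskal condition and the Lovitz–Petrov generalization. arXiv:2609.13693, 2026.

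H. Teicher. Identifiability of finite mixtures. *Ann. Math. Statist.*, 34, 1963.

R. A. Vandermeulen and R. Saitenmacher. Generalized identifiability bounds for mixture models with grouped samples. arXiv preprint, 2022.

R. A. Vandermeulen and C. D. Scott. An operator theoretic approach to nonparametric mixture models. *Ann. Statist.*, 47, 2019.

## Appendix A Proofs

**Proof of Lemma 5.1.** Suppose that $V_n(\mathcal Q)=V_n(\mathcal P)$, with $\mathcal Q=\sum_jb_j\delta_{\nu_j}$. If some $\nu_k\notin E$, there is a simple function $h$ whose integral vanishes for every measure in $E$ but not for $\nu_k$. Integrating $h(X_1)h(X_2)$ gives
$$\sum_jb_j\Big(\int h\,d\nu_j\Big)^2=0,$$
a contradiction. So all components of $\mathcal Q$ lie in $\mathcal C$.

The functionals $\mu\mapsto\mu(A)$ span $E^*$, so their $n$-fold products span $R_n$. A finite measure on $\Omega^n$ is determined by its values on rectangles. Hence two mixtures with components in $\mathcal C$ have the same image under $V_n$ exactly when they give the same integral to every element of $R_n$.

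If $\mathcal Q\ne\mathcal P$ is a competitor, then $\mathcal Q-\mathcal P$ is a relation that is nonnegative outside $Z$. Conversely, let $w$ be such a relation. It has total mass zero because $1\in R_n$. So $\mathcal P+\varepsilon w$ is a competitor for small $\varepsilon>0$. ∎

**Proof of Lemma 5.3.** Put $S_t=g_1T+\dots+g_tT$, and let $a_t$ be the generic dimension of $U\cap S_t$. The sequence $a_t$ is nondecreasing and bounded by $\dim U$. If $a_m\ge1$, then $a_t=a_{t+1}\geq 1$ for some $t$ with $m\le t\le m+\dim U-1$.

For generic $g_1,\dots,g_{t+1}$, deleting any one $g_i$ then leaves $U\cap S_{t+1}$ unchanged. So replacing one $g_i$ by a new generic element does not change $U\cap S_t$. Replacing all of them in turn shows that $U\cap S_t$ equals one fixed nonzero subspace for generic tuples.

Let $u\neq0$ belong to this subspace. For each $h\in G$, the tuple $(h^{-1}g_i)$ is also generic, so $hu\in S_t$ for generic $(g_i)$. Finitely many such vectors span the submodule generated by $u$. Hence $M\le\dim S_t\le t\dim T<M$, a contradiction. ∎

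**Lemma A.1.** *Let $d\ge3$, let $n\ge5$ be odd, and let $1\le m\le M/d-2d^2$. There is a nonempty open set of tuples $Z\in\mathcal C^m$ that impose independent conditions on $R_n$, and for which some $f\in R_n$ is nonnegative on $\mathcal C$ with zero set exactly $Z$ in $\mathcal C$.*

**Proof.** Choose affine coordinates on $E_1$ such that the unit sphere $Y=\{g=0\}$, where $g(x)=\|x\|^2-1$, lies in the interior of $\mathcal C$.

*Independence of the ambient jets.* Identify $R_n^*$ with $S^nE$. The ambient $1$-jet functionals at $x\in Y$ form the $d$-dimensional space $\widehat J(x)=\{x^{n-1}v:v\in E\}$. Let $\check g\in S^2E$ be the quadric invariant under $G=SO(d-1,1)$. It is irreducible because $d\ge3$, so it divides no nonzero element of $\widehat J(x)$. Each such element therefore generates a submodule that maps onto the irreducible module $S^nE/\check g\,S^{n-2}E$, which has dimension $M$.

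By Lemma 5.3 with $T=U=\widehat J(x)$, the sum $\sum_i\widehat J(x_i)$ is direct for generic $\mathbf x\in Y^m$. By Proposition 5.6, we can choose such an $\mathbf x$ together with an $f\in R_n$ whose restriction to $Y$ is a certificate.

*Extension off the sphere.* Choose $h_l\in R_n$ with $h_l(x_i)=\delta_{il}$. For $\gamma\in\mathbb R^m$ and $\varepsilon>0$, put
$$f_\gamma=f+\sum_l\gamma_lh_l,\qquad P=f_\gamma+g^2/\varepsilon.$$
Then $P\in R_n$, since $n\ge5$. On a fixed thin neighbourhood of $Y$, use coordinates $(y,t)$ with $y\in Y$ and $t=g$. For small $\varepsilon$ and $\gamma$, the polynomial $P$ is positive on the rest of the compact set $\mathcal C$. Inside the neighbourhood it is strictly convex in $t$, and its minimizer solves
$$2t+\varepsilon\,\partial_tf_\gamma(y,t)=0.$$
By the implicit function theorem, the minimizer has the form $t=\varepsilon\theta(y,\varepsilon,\gamma)$, with $\theta$ smooth up to $\varepsilon=0$. The minimum value
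$$\varphi(y,\varepsilon,\gamma)=f_\gamma(y,\varepsilon\theta)+\varepsilon\theta^2$$
is smooth, and it equals $f_\gamma|_Y$ at $\varepsilon=0$.

Consider the equations $\varphi(y_i,\varepsilon,\gamma)=0$ and $\nabla_y\varphi(y_i,\varepsilon,\gamma)=0$ for $1\le i\le m$, in the unknowns $\gamma,y_1,\dots,y_m$. At $\varepsilon=0$ they have the solution $\gamma=0$, $y_i=x_i$. The Jacobian there is block triangular, and its diagonal blocks are the identity and the Hessians of $f|_Y$ at the $x_i$. So the solution persists for small $\varepsilon>0$.

For this solution, $\varphi$ is a small $C^2$ perturbation of $f|_Y$ with a critical zero at each $y_i$. It is therefore nonnegative, with exactly these $m$ zeros, all nondegenerate. It follows that $P$ is nonnegative on $\mathcal C$ and has exactly $m$ zeros $x_i'$ there, close to the $x_i$. Its Hessian at each $x_i'$ is positive definite, because $\partial_t^2P>0$ and the Schur complement is the Hessian of $\varphi$.

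For small $\varepsilon$, the sum $\sum_i\widehat J(x_i')$ is still direct. So for every tuple near $(x_1',\dots,x_m')$, a small perturbation of $P$ vanishes with its gradient on that tuple. This perturbation is strictly convex near the points and positive on the rest of $\mathcal C$. ∎
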